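# Nonlinearly stable vortex quantum droplets of arbitrary charge in two-dimensional optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lattice quantum droplets (LQDs) in the two-dimensional Gross-Pitaevskii equation with the Lee-Huang-Yang term and a square optical lattice. Earlier simulations, at lattice constant $D=5$, indicated stable LQDs with charges $S=0$ and $1$. We prove that, for every $D\le5$ and all but finitely many lattice depths, LQDs of every charge exist and are orbitally stable. Arbitrarily shallow lattices are included. Infinitely many stable LQDs of charge $S$ coexist at each norm $N\ge C(1+|S|)$, and all of them violate the Vakhitov-Kolokolov criterion. The result extends to the binary condensate with any pair of charges, including hidden vortices.

## I. Introduction

An attractive two-dimensional (2D) condensate tends to collapse. In a binary mixture, the Lee-Huang-Yang (LHY) correction prevents this and produces self-bound quantum droplets (QDs) [1], which have recently been observed in 2D [2].

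Vortex QDs are harder to stabilize. In free space they were found numerically to be stable up to $S=5$, above a norm estimated to grow as $S^4$ [3], while necklaces of QDs are metastable [4]. Simulations in radially periodic and annular potentials give stable higher charges and hidden vortices [5,6]. On the rigorous side, orbital stability is known for free-space ground states [7]. For vortices of the cubic-quartic model it was obtained only under a reduced radial flow [8].

For the square lattice, Zheng et al. [9] computed onsite- and offsite-centered LQDs with $S=0$ and $1$, and tested them by evolution with added noise. They observed bistability and $d\mu/dN>0$, contrary to the Vakhitov-Kolokolov (VK) criterion, and asked whether hidden vortices exist. For other nonlinearities, lattice vortices have been described by phase-balance equations [10], and their spectral stability has been analyzed in weakly coupled discrete models [11]. The multibump states constructed in Ref. [12] for focusing nonlinearities are unstable. We know of no proof of nonlinear stability for a vortex LQD.

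Here we give such a proof for every charge, without a tight-binding approximation. The mechanism is pinning of the droplet surface. The link between pinned fronts and localized states goes back to Pomeau [13]. For Allen-Cahn equations, pinning and localized solutions have been obtained for generic or specially designed media with thin interfaces [14,15]. Our lattice is prescribed and the interface need not be thin, so we use analytic continuation in the lattice depth instead.

Section II states the theorem and analyzes the bulk liquid. Section III constructs the LQDs, and Section IV concludes.

## II. The model

The binary condensate obeys [9]

$$i\partial_t\psi_\pm=H\psi_\pm+\frac{4\pi}{g}(|\psi_\pm|^2-|\psi_\mp|^2)\psi_\pm+\Lambda(|\psi_+|^2+|\psi_-|^2)\psi_\pm ,\tag{1}$$

where $g>0$, $\Lambda(\rho)=\rho\ln\rho$, $H=-\frac12\nabla^2+V$, and

$$V=V_0[\cos^2(\pi x/D)+\cos^2(\pi y/D)],\qquad V_0\le0 .$$

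Setting $\psi_\pm=\phi/\sqrt2$ gives

$$i\partial_t\phi=H\phi+f(\phi),\qquad f(\phi)=\Lambda(|\phi|^2)\phi .\tag{2}$$

Both equations are globally well posed in $H^1$ by the standard subcritical theory [16]. Equation (2) conserves $N=\int|\phi|^2$ and

$$G_\mu=E-\mu N=\int\Big[\tfrac12|\nabla\phi|^2+(V-\mu)|\phi|^2+\tfrac12|\phi|^4\big(\ln|\phi|^2-\tfrac12\big)\Big].$$

An LQD $e^{-i\mu t}\phi$ is a localized critical point of $G_\mu$. We call it a *strict minimum* if the Hessian $2\mathcal H$ of $G_\mu$ is coercive in $H^1$ on the orthogonal complement of the phase mode $i\phi$. For Eq. (1), both phase modes are removed. All inner products are real.

A strict minimum is **orbitally stable**, because $G_\mu$ is a Lyapunov function: any solution starting sufficiently close to it in $H^1$ stays close for all time, up to constant phases. It also **violates the VK criterion**. Indeed, it continues smoothly in $\mu$ with $\mathcal H\partial_\mu\phi=\phi$, so

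$$dN/d\mu=2\langle\mathcal H\partial_\mu\phi,\partial_\mu\phi\rangle>0 .$$

Our vortices are rings of droplets. Their charge is the phase winding along the closed contour through the droplet centers, on which the field does not vanish.

**Theorem.** *Fix $0<D\le5$. There is a finite set $Z$ such that the following holds for every $V_0<0$ outside $Z$.*

*(a) Equation (2) has positive onsite-centered and offsite-centered strict minima, with the symmetry of the square and arbitrarily large norms.*

*(b) There is $C=C(V_0,D)$ such that, for every integer $S$ and every $N\ge C(1+|S|)$, Eq. (2) has infinitely many geometrically distinct strict minima of norm $N$ and charge $S$.*

*(c) For every $g>0$, statement (b) holds for Eq. (1) with any pair of charges $(S_+,S_-)$, taking $|S|=\max|S_\pm|$.*

*For $D>5$, the same conclusions hold for all sufficiently large $|V_0|$.*

We first determine the liquid that fills a large droplet. Write $H=h_x+h_y$. Let $\varphi>0$ be the periodic ground state of $h$, so that $\Phi=\varphi(x)\varphi(y)$ is the ground state of $H$, with energy $E_0$. Let $\Gamma$ be the gap above $E_0$ on $Q=[0,D/2]^2$ with Neumann conditions.

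With $\vartheta=2\pi x/D$ and $\tau=|V_0|D^2/4\pi^2$, we have $\Gamma=2\pi^2\gamma/D^2$. Here $\gamma(\tau)=\epsilon_1-\epsilon_0$ is the Neumann gap of $-\partial_\vartheta^2-\tau\cos\vartheta$ on $[0,\pi]$. For a density $\varrho$ on this interval, put

$$\Delta[\varrho]=\frac{\int\varrho^2\ln\varrho}{\int\varrho^2}-\ln\frac{\int\varrho^2}{\int\varrho}.$$

**Lemma 1.** *For $\tau\le\frac12$, $\gamma\ge1$ and $\Delta[\varphi^2]<0.1097$. For $\tau\ge\frac12$, $\gamma>1.2066$ and $\Delta[\varphi^2]<0.1322$.*

*Proof.* The case $\tau=0$ is immediate, so let $\tau>0$. At $\tau=\frac12$ (Mathieu parameter $q=1$) we use the standard values

$$4\epsilon_0=-0.455139,\qquad4\epsilon_1=4.371301,$$
$$\varphi\propto1+0.4551\cos\vartheta+0.0277\cos2\vartheta+0.0008\cos3\vartheta+\cdots .\tag{3}$$

*Shape of $\varphi$.* Put $z=\cos\vartheta$ and $w(z)=\ln\varphi$. The function $\varphi_{\vartheta\vartheta}=-(\tau z+\epsilon_0)\varphi$ changes sign exactly once, which gives $w'>0$ on $[-1,1]$. Moreover,

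$$(1-z^2)(w''+w'^2)-zw'+\tau z+\epsilon_0=0 .$$

Differentiating twice shows that, wherever $w''=0$,

$$(1-z^2)(w''''+2w'w''')-5zw'''=2w'^2>0 .$$

The left side is nonpositive at a maximum of $w''$, including one at an endpoint. Hence $\max w''$ is never zero. Since $w''=-\tau^2/2+O(\tau^3)$ for small $\tau$, continuity gives $w''<0$ for all $\tau>0$.

*The gap.* We argue in the spirit of Lavine [17]. The normalized eigenfunction densities satisfy

$$\partial_\vartheta^3\varrho_j=-4(\tau z+\epsilon_j)\partial_\vartheta\varrho_j+2\tau\varrho_j\sin\vartheta .$$

Integrating against $\sin\vartheta$ gives

$$(1-4\epsilon_j)\langle z\rangle_j=6\tau\langle z^2\rangle_j-2\tau .$$

Suppose $\gamma'=\langle z\rangle_0-\langle z\rangle_1=0$. Since $\langle z\rangle_0>0$, this identity implies $\langle z^2\rangle_1<\langle z^2\rangle_0$. However, the ratio of the two eigenfunctions is monotone, so $\varrho_1-\varrho_0$ is negative on an interval $(z_1,z_2)$ and nonnegative elsewhere. Integrating it against $(z-z_1)(z-z_2)$ gives the opposite inequality. Thus $\gamma$ is monotone, and its bounds follow from $\gamma(0)=1$ and the values above.

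*Comparison density.* Let $\varrho=\varphi^2$. Choose $\tilde\varrho=Ae^{bz}$, $b>0$, with the same $\int\varrho$ and $\int\varrho^2$. This is possible because $I_0(2b)/I_0(b)^2$ increases from $1$ to $\infty$, where $I_n$ are the modified Bessel functions.

The difference $\varrho-\tilde\varrho$ is orthogonal to $1$ and to the monotone function $\varrho+\tilde\varrho$, so it changes sign at least twice. By concavity of $w$, its sign pattern is $-,+,-$.

The derivative of $u^2\ln u$ is convex. Subtract a quadratic from $u^2\ln u$ so that the derivative vanishes at the two crossing values. The resulting function $T$ decreases between these values and increases outside them. Hence $T(\varrho)\le T(\tilde\varrho)$ pointwise, and

$$\Delta[\varrho]\le\Delta[\tilde\varrho]=\frac{bI_1(2b)}{I_0(2b)}-\ln\frac{I_0(2b)}{I_0(b)}=\int_1^2\frac{s-1}{s^2}K(bs)\,ds ,\tag{4}$$

where $K(b)=b^2(\ln I_0)''=b^2-B^2-B>0$ and $B=bI_1/I_0$.

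The function $B$ is increasing, and $bK'=B-(2B-1)K$. At a critical point of $K$ we therefore have $K>\frac12$ and $bK''=B'(1-2K)<0$. So $K$ has at most one critical point, and $K\le B/(2B-1)$ while it increases with $B>\frac12$. At $b=\sqrt6$ the Bessel series give

$$B=1.86011,\qquad K=0.6799<\frac{B}{2B-1}=0.6838 .$$

Thus $K$ increases on $(0,\sqrt6]$, and $K<0.684$ everywhere. By Eq. (4), $\Delta<0.684(\ln2-\frac12)<0.1322$.

Finally, for $\tau'>\tau$ the ratio $\varphi_{\tau'}/\varphi_\tau$ decreases in $\vartheta$, because their Wronskian vanishes at both ends and its derivative changes sign once. Consequently $\pi\int\varrho^2/(\int\varrho)^2$ increases with $\tau$. By Eq. (3), its value at $\tau=\frac12$ is $1.36$, less than $I_0(2)/I_0(1)^2=1.42$. Hence $b<1$ for $\tau\le\frac12$, and Eq. (4) is bounded by its value at $b=1$, namely $0.697775-0.588079<0.1097$. ∎

Define $\mu_*=\inf E/N$ over nonzero functions in $H^1(Q)$, with integrals restricted to $Q$. Thus $G_{\mu_*}\ge0$ on $Q$.

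**Lemma 2.** *Let $D\le5$, or let $|V_0|$ be sufficiently large. On $Q$, the only nonnegative functions with $G_{\mu_*}=0$ are $0$ and one positive function $p$. The Neumann operator $H-\mu_*+f'(p)$ is strictly positive.*

*Proof.* Put $\delta=E_0-\mu_*$. Optimizing over multiples of $\Phi$ gives

$$2e\delta\ge\exp\big(\tfrac12-2\Delta[\varphi^2]\big).\tag{5}$$

Along a minimizing sequence, $\int|\nabla\phi|^2\le CN$. The norms are bounded above because the energy density is superlinear, and away from zero because $\delta>0$. Hence a minimizer $p>0$ exists and solves the stationary equation.

Let $\langle\cdot\rangle$ denote the average with weight $p^2$. Set $r=ep^2$, $\xi=r-1$ and $k=r\ln r-r+1$. The equation and $G_{\mu_*}[p]=0$ give

$$\int p^4(\ln p^2+\tfrac12)=0,\qquad \tfrac12\int p^4=\int p(H-\mu_*)p\ge\delta\int p^2 .$$

Therefore

$$\langle k\rangle=\tfrac12(1-\langle\xi\rangle),\qquad\langle\xi\rangle\ge2e\delta-1 .\tag{6}$$

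Lemma 1 and Eq. (5) give $e(\Gamma+\delta)\ge1+\kappa$ and the bounds on $\langle\xi\rangle$ in the table below. The second row also covers deep lattices with any $D$, since $\Gamma\to\infty$. The constants $c_i$ are used below.

| Range | $\kappa$ | $\langle\xi\rangle$ exceeds | $c_1$ | $c_2$ | $c_3$ | $c_4$ |
|---|---|---|---|---|---|---|
| $\tau\le\frac12$ | 1.8 | 0.3239 | 1.5 | 1.85 | 0.09 | 4.2 |
| $\tau\ge\frac12$ | 2.22 | 0.2656 | 1.12 | 1.78 | 0.06 | 4.35 |

Let $m(x,y)=\min_{u\ge p(x,y)}f'(u)$. We will prove

$$H-\mu_*+m>0 .\tag{7}$$

Put $a=\kappa+k$ and $d=\kappa+1+em$. Then $d=\kappa+3k+2\xi$ for $r\ge e^{-2/3}$. For smaller $r$, $d$ equals its minimum value $\kappa+1-3e^{-2/3}>0$.

Given real $v$, choose $c$ with $v-cp\perp\Phi$. The operator $H-\mu_*+\Lambda(p^2)$ annihilates $p$, so its quadratic form is the same at $v$ and at $v-cp$. Using the gap $\Gamma$ and completing the square,

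$$e\langle(H-\mu_*+m)v,v\rangle\ge\int\big[a(v-cp)^2+(d-a)v^2\big]=\int d\Big(v-\frac{cap}{d}\Big)^2+c^2\int p^2Y,$$

where $Y=a-a^2/d$. It suffices to show $\langle Y\rangle>0$. We claim that, for all $r\ge0$,

$$Y-c_2\xi+c_1k+c_3\ge0 .\tag{8}$$

For $r\ge e^{-2/3}$ we use $\Pi=(2+\frac23\xi)k-\xi^2\ge0$, the elementary bound behind Pinsker's inequality. It holds because $\Pi$ is convex in $r$ with a double zero at $r=1$. Multiply the left side of Eq. (8) by $d$ and subtract $c_4\Pi$. The two rows give

$$6.5k^2-(3.35\xi+1.83)k+0.5\xi^2+0.45\xi+0.162,$$
$$5.36k^2-(4\xi+1.5936)k+0.79\xi^2+0.6084\xi+0.1332 .$$

Their discriminants in $k$ are $-1.7775\xi^2+0.561\xi-0.8631$ and, to four decimals, $-0.9376\xi^2-0.2953\xi-0.3162$. Both are negative for all $\xi$, which proves Eq. (8) in this range.

For $r\le e^{-2/3}$, $d$ is constant and $r$ is a convex function of $k$. The left side of Eq. (8) is then concave in $k$, so only $r=0$ remains to be checked. There $-Y<3.424$ and $-Y<2.953$ in the two rows, while $c_1+c_2+c_3=3.44$ and $2.96$. This proves the claim.

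By Eqs. (6) and (8), $\langle Y\rangle>0$ whenever $\langle\xi\rangle>(c_1+2c_3)/(c_1+2c_2)$. These thresholds are below $0.3231$ and $0.2650$, so Eq. (7) holds. In particular, $H-\mu_*+f'(p)>0$.

The maximum and minimum of two minimizers are again minimizers, so the strong maximum principle orders them. If $p<\tilde p$ were two positive minimizers, subtracting their equations would give $(H-\mu_*+m)(\tilde p-p)\le0$. This contradicts Eq. (7). ∎

Extend $p$ to the plane by reflection. The operator $H-\mu_*+f'(p)$ remains strictly positive, cell by cell. The implicit function theorem gives periodic solutions $p_\mu$, increasing in $\mu$ near $\mu_*$. Since $\partial_\mu G_\mu=-N\ne0$, uniqueness and compactness show that $\mu_*$ and $p$ are analytic in $V_0$.

## III. Analytical results

We use the positive Floquet solutions $F_\alpha=e^{-\alpha x}\times(\text{periodic})$ of $hF_\alpha=\lambda(\alpha)F_\alpha$. The function $\lambda$ is even and analytic, with $\lambda(0)=E_0/2$ and $\lambda'<0$ for $\alpha>0$. For $\mu<E_0$, define $\nu>0$ by

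$$\lambda(\nu)+\lambda(0)=\mu .$$

The comparison principle applies in the unbounded tails below, because $\Phi$ is a positive strict supersolution there.

### A. Zero-vorticity LQDs

A flat droplet surface is a *front* on the cylinder $\mathbb R\times(\mathbb R/D\mathbb Z)$. This is a nonnegative $u\in H^1_{\rm loc}$ with $u-p\in H^1(x<0)$ and $u\in H^1(x>0)$. Its surface energy $\sigma(u)$ is the sum of $G_{\mu_*}[u]$ over the cells $nD\le x\le(n+1)D$. Every term is nonnegative.

We use the heteroclinic theorem of Bangert, in the variational form of Rabinowitz and Stredulinsky [18]. For two adjacent periodic minimizers, here $0$ and $p$, it states that the set $\mathcal M$ of fronts minimizing $\sigma$ is nonempty and strictly ordered. Its members solve the stationary equation and satisfy

$$0<u(x+D,y)<u(x,y)<p .\tag{9}$$

The periodicity in $u$ assumed in Ref. [18] plays no role here, because truncation to $[0,p]$ does not raise the energy.

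We also need a compactness property. *A sequence of minimal fronts, at convergent depths, has a subsequence converging either locally to $0$ or $p$, or uniformly to a minimal front.* To see this, use trial fronts equal to $p$ far to the left and $0$ far to the right. They show that $\min\sigma$ is upper semicontinuous in $V_0$. By Fatou's lemma, a local limit then has energy at most $\min\sigma$. By Eq. (9) and Lemma 2, it tends to $0$ or $p$ at each end. If the two ends agree, it equals that state. Otherwise it is a minimal front, and Eq. (9) makes the convergence uniform.

Fix a smooth, compactly supported $\chi\ge0$, $\chi\not\equiv0$, on the cylinder. Measure the position of a front by $s(u)=\int\chi u$, which is injective on $\mathcal M$. Define

$$Z=\{V_0\le0:\ s(\mathcal M)=(0,s(p))\}.$$

At these depths the surface can slide continuously at no energy cost. In particular, $0\in Z$.

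**Lemma 3.** *Let $u\in\mathcal M$. For $(s,\mu,V_0)$ near their values at $u$, the problem*

$$(H-\mu)v+f(v)=\beta\chi,\qquad\int\chi v=s\tag{10}$$

*has a unique solution $(v,\beta)$ uniformly close to $(u,0)$. The function $v$ is positive and tends exponentially to $p_\mu$ and $0$ at the two ends. The force $\beta$ is analytic in $(s,\mu,V_0)$. At $\mu=\mu_*(V_0)$,*

$$d\sigma(v)/ds=2\beta .\tag{11}$$

*Proof.* The operator $\mathcal L=H-\mu_*+f'(u)$ is nonnegative by minimality. Its essential spectrum is positive by Lemma 2 and $\delta>0$. Its kernel is therefore trivial or spanned by a positive function. If $\mathcal Lv=\beta\chi$ and $\int\chi v=0$, then $\langle\mathcal Lv,v\rangle=0$, which forces $v=0$ and $\beta=0$.

The operator $\mathcal L+\chi$ is strictly positive and has an exponentially decaying Green function. On bounded continuous functions, the linearization of Eq. (10) is thus a compact perturbation of an invertible map, and its null vectors decay. Hence it is invertible, which gives existence and uniqueness.

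Analyticity needs more care, because $f$ is not analytic at zero. Put $x_+=\max(x,0)$ and

$$\mathcal K=e^{\nu x_+}(H-\mu)^{-1}e^{-3\nu x_+/2},\qquad\nu=\nu(\mu,V_0).$$

This operator is bounded in the supremum norm and holomorphic for nearby complex $(\mu,V_0)$. Indeed, on the transverse ground state the resolvent kernel is a constant times $F_\nu(\max(x,x'))F_{-\nu}(\min(x,x'))$. It is holomorphic and bounded by $Ce^{-\operatorname{Re}\nu|x-x'|}$. On the remaining transverse modes the decay is strictly faster, uniformly for nearby parameters.

Comparison with $F_\alpha(x)\varphi(y)$ gives $u=O(e^{-\alpha x_+})$ for every $\alpha<\nu$. Boundedness of $\mathcal K$ improves this to $u\le Ce^{-\nu x_+}$. Since $f(u)\le0$ in the tail, comparison also gives $u\ge ce^{-\nu x_+}$.

Now write $v=e^{-\nu x_+}q$. The differential equation becomes

$$q=\mathcal K\big[\beta e^{3\nu x_+/2}\chi-2e^{-3\nu x_+/2}q^3(\ln q-\nu x_+)\big].$$

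The right side is holomorphic near $q=e^{\nu x_+}u$, because this function lies between positive constants. The linearization, with the constraint, is still invertible: solve it first without the weight, then recover the weight from $f'(u)=O(e^{-3\nu x_+/2})$ and the bound on $\mathcal K$.

The analytic implicit function theorem now gives analyticity, positivity and decay on the right. On the left, $v-p_\mu$ solves a linear equation whose operator is close to $H-\mu_*+f'(p)>0$, so it decays exponentially. Differentiating $\sigma$ gives Eq. (11). ∎

**Lemma 4.** *Sufficiently deep lattices lie outside $Z$. If $D\le5$, then $Z$ is finite.*

*Proof.* Let $V_0\in Z$ with $|V_0|$ large. By Eq. (6), $\max p^2>0.46$. By continuity, some $u\in\mathcal M$ has maximum $0.2$ on $\Sigma=\{|x|\le D/2\}$. Since $\delta>0.23$ and $\Lambda(u^2)>-0.13$ there,

$$(H-E_0+0.1)u\le0\quad\text{in }\Sigma .\tag{12}$$

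We have $E_0-\min V=O(|V_0|^{1/2})$. The maximum principle and elliptic estimates bound $p$ and $|\nabla u|$ by powers of $|V_0|$. Also, $\nabla^2p\ge\frac12|V_0|p$ for $|x\pm D/2|\le D/4$. Hence $\omega=\max_{\partial\Sigma}p\le Ce^{-c\sqrt{|V_0|}}$.

Testing Eq. (12) with $(u-\omega)_+$ gives $\|(u-\omega)_+\|_{L^2(\Sigma)}\le C|V_0|\omega$. With the gradient bound, this forces $\max_\Sigma u\to0$, a contradiction.

Now let $D\le5$. The set $Z$ is closed by compactness. Let $V_0^*$ be an accumulation point of $Z$, and let $u_*$ be its minimal front with $s(u_*)=s(p)/2$. Choose a compact interval $\mathcal I\subset(0,s(p))$ whose interior contains the positions of $u_*(x\pm D,y)$.

By uniqueness, the local solutions of Lemma 3 at $\mu=\mu_*(V_0)$ join into one family $(v,\beta)(s,V_0)$, for $s\in\mathcal I$ and $V_0$ near $V_0^*$. By compactness, this family contains every minimal front with position in $\mathcal I$. Thus $\beta(s,V_0)=0$ for all nearby $V_0\in Z$, and analyticity gives $\beta\equiv0$.

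At any nearby depth, translate a minimal front $u$ so that

$$s(u)\le s(p)/2<s(u(x-D,y)).$$

By compactness, both positions lie in $\mathcal I$. By Eq. (11), every $v(s,V_0)$ has the same energy as $u$ and is therefore minimal. Translates of this arc cover all positions, so this depth also belongs to $Z$.

The accumulation points of $Z$ thus form an open and closed subset of $(-\infty,0]$. Since $Z$ is bounded, there are none, and $Z$ is finite. ∎

**Proof of part (a).** Let $V_0\notin Z$. The set $s(\mathcal M)$ is relatively closed and accumulates at $0$, so some minimal front lies at the left end of a gap in it. Just to the right of this position, $\sigma(v)>\min\sigma$. By Eq. (11), $\beta>0$ at some nearby position.

Keep this position fixed and raise $\mu$ slightly, to $\mu_1\in(\mu_*,E_0)$. We obtain $\bar v>0$ with

$$(H-\mu)\bar v+f(\bar v)\ge0\qquad(\mu\le\mu_1).$$

It decays exponentially on the right, and $\bar v\ge p$ far to the left.

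Choose a minimum or a maximum of $V$ as the center. Let $\bar u$ be the minimum of the eight images of $\bar v(x-R,y)$ under the square symmetries about that center, where $R\in D\mathbb N$ is large. This is an exponentially localized supersolution. It satisfies $\bar u\ge p$ on a square of side $2R-O(1)$.

Fix $\mu_0\in(\mu_*,\mu_1)$. For $\mu\in(\mu_0,\mu_1)$, let $U_\mu$ minimize $G_\mu$ subject to $0\le U\le\bar u$. A minimizer exists by dominated convergence. It solves the stationary equation, because the two bounds are a subsolution and a supersolution [19]. Cutting off $p$ at the edge of the square gives

$$-(\mu-\mu_*)N[U_\mu]\le G_\mu[U_\mu]\le-cR^2+CR .$$

Hence $N[U_\mu]\ge c'R^2$. The strong maximum principle gives $0<U_\mu<\bar u$, so $L_+=H-\mu+f'(U_\mu)\ge0$.

It remains to exclude a zero mode of $L_+$. For minimizers $U,U'$ at $\mu<\mu'$,

$$G_\mu[\min(U,U')]+G_{\mu'}[\max(U,U')]=G_\mu[U]+G_{\mu'}[U']-(\mu'-\mu)\int(U^2-U'^2)_+ .$$

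Minimality forces $U\le U'$. Choose $\mu$ where the monotone function $\int U_\mu$ is differentiable. The minimizer there is unique, and hence symmetric. Also $\|U'-U\|_1=O(\mu'-\mu)$, and $\|U'-U\|_\infty\to0$ by equicontinuity.

A zero mode $\zeta$ of $L_+$ could be taken positive. Testing the difference of the two equations with it would give

$$(\mu'-\mu)\int U'\zeta=O\Big(\int(U'-U)^2\Big)=o(\mu'-\mu),$$

which is impossible. The other block of the Hessian is $L_-=H-\mu+\Lambda(U^2)$. It is nonnegative with kernel spanned by $U>0$. Both essential spectra begin at $E_0-\mu>0$, so $U$ is a strict minimum. ∎

### B. Vortex LQDs with arbitrary $S$

Take an onsite-centered droplet $U$ from part (a). Continue it over a small closed interval $I$ of chemical potentials. It remains positive, symmetric and a strict minimum, with increasing norm. All estimates below are uniform on $I$.

*Tails.* If $\alpha,\alpha'\ge0$ and $\lambda(\alpha)+\lambda(\alpha')>\mu$, comparison with $F_{\pm\alpha}(x)F_{\pm\alpha'}(y)$ gives

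$$U\le Ce^{-\alpha|x|-\alpha'|y|}.\tag{13}$$

We may take $\alpha'=0$ and any $\alpha<\nu$. Because $\lambda'(0)=0>\lambda'(\nu)$, we may also choose a pair with $\alpha+\alpha'>\nu$.

For a lower bound, let $\alpha>\nu$ and multiply $F_\alpha(x)$ by the Dirichlet ground state of $h_y$ on a long interval. The product is a subsolution of $H-\mu$ in a half-strip, while $U$ is a supersolution wherever $U\le1$. Hence, for $x\ge0$ and $|y|\le1$,

$$U\ge c_\alpha e^{-\alpha x}\qquad(\alpha>\nu).\tag{14}$$

*Reduction to phases.* Fix $n=4M$. Let $\mathbf a_1,\dots,\mathbf a_n$ be the integer points on the boundary of $[0,M]^2$, in cyclic order. For large $L\in D\mathbb N$, set

$$U_j=U(\mathbf r-L\mathbf a_j),\qquad\phi_j=e^{i\theta_j}U_j,\qquad\Psi=\sum_j\phi_j .$$

Let $\varepsilon=e^{-0.9\nu L}$. By Eq. (13), $U_jU_k=O(\varepsilon)$ in $L^1\cap L^\infty$ for $j\ne k$.

As a map of $\mathbb R^2$, $f$ has locally $\frac12$-Hölder second derivatives. The residual $\mathcal R=f(\Psi)-\sum_jf(\phi_j)$ and its first $\theta$-derivatives are $O(\varepsilon)$ in $L^2$. A partition of unity on the scale $L$ shows that the Hessian at $\Psi$ is uniformly coercive on the orthogonal complement $W_\theta$ of the $n$ modes $i\phi_j$.

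The implicit function theorem therefore gives $w(\theta)\in W_\theta$, of class $C^2$, such that $\phi=\Psi+w$ satisfies

$$(H-\mu)\phi+f(\phi)=\sum_j\ell_j\,i\phi_j .\tag{15}$$

Here $w$ (in $H^2$), the real numbers $\ell_j$, and their first $\theta$-derivatives are $O(\varepsilon)$. Critical points of $\mathcal G(\theta)=G_\mu[\phi]$ have all $\ell_j=0$ and give LQDs.

We estimate $\nabla\mathcal G$ in $C^1$. Differentiating the constraints on $w$, and using that $i\phi_j$ is a zero mode at $\phi_j$, gives

$$\tfrac12\partial_j\mathcal G=\langle\mathcal R,i\phi_j\rangle+\int_0^1\big\langle[Df(\Psi+sw)-Df(\phi_j)]w,i\phi_j\big\rangle ds+\ell_j\langle\phi_j,w\rangle .$$

The last two terms are $O(\varepsilon^2)$. So are their derivatives, except for one term containing a difference of $D^2f$. That term is bounded by

$$C\int\Big(\sum_{k\ne j}U_k+|w|\Big)^{1/2}U_j^2|w|=O(\varepsilon^{3/2}).$$

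The first term equals

$$\sum_{k\ne j}\sin(\theta_k-\theta_j)\int\big[\Lambda(|\Psi|^2)-\Lambda(U_j^2)\big]U_jU_k .$$

At each point, all but the largest $U_l$ are $O(\varepsilon^{1/2})$. With invariance under a common phase, this gives

$$\Lambda(|\Psi|^2)=\sum_l\Lambda(U_l^2)+O(\varepsilon^{1/2}),\tag{16}$$

including first $\theta$-derivatives. Since $|\Lambda(U_l^2)|\le CU_l$, integrals involving three different droplets are $O(\varepsilon^{3/2})$. Thus, in $C^1$,

$$\tfrac12\partial_j\mathcal G=\sum_{k\ne j}J_{jk}\sin(\theta_j-\theta_k)+O(\varepsilon^{3/2}),\qquad J_{jk}=-\int f(U_k)U_j .\tag{17}$$

*Sign and size of the coupling.* By symmetry, all nearest neighbors have the same coupling $J$. Let $P(x)=\|U(x,\cdot)\|_{L^2}$. Green's identity on the half-plane $x<L/2$ gives

$$J=-P(L/2)P'(L/2)+O(\varepsilon^{3/2}).$$

For large $x$, the equation for $U$ and $h_y\ge E_0/2$ imply $(\varphi P'-\varphi'P)'\ge(E_0-\mu)\varphi P$. Integrate from $L/2$ to infinity and use $\varphi'(L/2)=0$. This gives

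$$-P'(L/2)\ge c\int_{L/2}^\infty P .$$

By Eq. (14), $J\ge c_\alpha e^{-\alpha L}$ for every $\alpha>\nu$ and all large $L$. Hence $\varepsilon^{3/2}=o(J)$. Any other pair of droplets is separated either by at least $L$ in both coordinates or by at least $2L$ in one. By Eq. (13), its coupling is also $o(J)$. Equation (17) now shows that, in $C^2$ as $L\to\infty$,

$$\frac{\mathcal G(\theta)-\mathcal G(0)}{2J}\longrightarrow X(\theta)=\sum_{j=1}^n\big[1-\cos(\theta_{j+1}-\theta_j)\big].\tag{18}$$

**Proof of part (b).** The phases $\theta_j=2\pi Sj/n$ form a critical point of $X$. Its Hessian is $\cos(2\pi S/n)$ times the Laplacian of the $n$-cycle. For $|S|<M$ this is positive definite modulo the common phase. By Eq. (18), $\mathcal G$ has a unique nearby nondegenerate minimum modulo that phase, and it depends continuously on $\mu$.

At this minimum, differentiating Eq. (15) shows that the Hessian of $G_\mu$ has no cross terms between $W_\theta$ and the vectors $\partial_j\phi$. It is coercive on $W_\theta$ and equals $D^2\mathcal G$ on those vectors. Thus $\phi$ is a strict minimum.

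On the segment joining consecutive centers, $\phi=\phi_j+\phi_{j+1}+O(\varepsilon)$. The two phases differ by less than $\pi/2$, so Eq. (14) gives

$$|\phi_j+\phi_{j+1}|\ge\max(U_j,U_{j+1})\gg\varepsilon .$$

The field therefore does not vanish there, and its phase advances by $2\pi S/n+o(1)$. The charge is exactly $S$.

The norm is continuous in $\mu$ and equals $4M\,N[U_\mu]+o(1)$. Choose $N_-<N_+$ in the interior of the range of $N[U_\mu]$ on $I$. For every sufficiently large $N$, some integer $M$ satisfies $N_-\le N/4M\le N_+$. If also $N>4N_+|S|$, then $M>|S|$. For each sufficiently large $L$, the intermediate value theorem gives a strict minimum of charge $S$ and norm exactly $N$. Letting $L$ grow gives infinitely many distinct states. ∎

**Proof of part (c).** At $\psi_\pm=U/\sqrt2$, the Hessian for Eq. (1) splits into $L_+$ and $L_-$ on symmetric perturbations, and $L_-+8\pi U^2/g$ and $L_-$ on antisymmetric ones. It is therefore coercive modulo the two phases.

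Repeat the reduction with $\Psi_\pm=\sum_je^{i\theta_j^\pm}U_j/\sqrt2$. The nonlinearity has the same regularity. The additional potential $\pm(4\pi/g)(|\Psi_+|^2-|\Psi_-|^2)$ and its phase derivatives are $O(\varepsilon)$, so it is absorbed in the error of Eq. (16).

The limit in Eq. (18) becomes $\frac12[X(\theta^+)+X(\theta^-)]$. The preceding proof then applies with $\theta_j^\pm=2\pi S_\pm j/n$. The choice $S_+=-S_-$ gives hidden vortices. ∎

## IV. Conclusion

For $D\le5$, which includes the lattice of Ref. [9], the surface of the quantum liquid is pinned at all but finitely many depths. The pinned droplets are strict local minima of $E-\mu N$, which explains both their stability and the sign $d\mu/dN>0$. Rings of them give orbitally stable vortices of every charge, including hidden vortices. A norm linear in $|S|$ suffices, compared with the free-space estimate $S^4$ [3].

The proof does not locate the exceptional depths or give a value for $C$. Its vortices consist of well separated droplets, so it does not certify the individual compact patterns computed in Ref. [9]. It remains open whether $Z=\{0\}$, and whether the result for all but finitely many depths extends to $D>5$, where only Lemma 2 is missing.
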